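\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{A universal index type invariant of virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an invariant of virtual knots which determines Cheng's transcendental function invariant \cite{Che2017}, Henrich's gluing invariant \cite{Hen2010} and every other invariant of index type. We prove that it classifies virtual knots up to $\Delta$-moves, determine its range, and show that it is computable. For every $n$, it detects infinitely many virtual knots on which all finite type invariants of degree at most $n$ are trivial.
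\end{abstract}
\maketitle

\section{Introduction}
Many invariants of virtual knots are signed sums over the real crossings of a diagram, each crossing being weighted by an index. The writhe polynomial and the affine index polynomial \cite{CG2013,Kau2013,ST2014} use an integer index. In \cite{Che2017} Cheng replaced the integer by a polynomial, and proved that the resulting function $F_K(t,s)$ is an invariant which contains these polynomials as well as Jeong's zero polynomial. Other weights were later obtained from flat knots and links \cite{CGX2020,KPV2018}. All these invariants have degree one, and Henrich's gluing invariant \cite{Hen2010} is universal in that degree. By summing over pairs of crossings, Higa, Nakamura, Nakanishi and Satoh obtained the intersection polynomials \cite{HNNS2023}. On a fixed surface, and for virtual diagrams of minimal genus, Nikonov \cite{Nik2021} described the universal index in terms of the homotopy type of a crossing.

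Two questions are left by these constructions. The first, raised in \cite[Section 5]{Che2017}, is how to treat knots all of whose crossings have index zero, since $F_K(t,s)$ vanishes on them. The second is where the process of refining indices ends: what is the strongest invariant of this kind, and which knots does it fail to distinguish?

We answer both questions for indices which, like those just mentioned, do not change when another crossing is switched. From an arbitrary diagram of a virtual knot $K$ we extract a triple $\F_K$, consisting of a closed surface, a homotopy class of loops on it, and a signed sum of homotopy types. The main result is that
\[
\F_K=\F_{K'}\iff K\text{ and }K'\text{ are related by $\Delta$-moves},
\]
and that this happens exactly when all index type invariants of $K$ and $K'$ agree, whatever the number of crossings summed over. We also determine which triples occur. The improvement is strict in a strong sense: for every $n$, the invariant $\F_K$ distinguishes infinitely many knots whose crossings all have index zero and whose finite type invariants of degree at most $n$ are those of the unknot. It was known that the $\Delta$-move does not unknot virtual knots (see \cite{Sat2015}, and \cite{Hig2025} for related work), but we know of no earlier classification.

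Several ingredients have precedents. Sums of homology or homotopy types of crossings on a fixed surface are due to Fiedler \cite{Fie1993} and Nikonov \cite{Nik2021,Nik2026}. The classification on a fixed surface, Proposition \ref{fixed}, is in the spirit of \cite{Hab2000,KL1997}, and we prove it without claiming it as new. Our uniqueness lemma is modelled on Kuperberg's theorem \cite{Kup2003} and its versions for curves \cite{IMN2013} and wedges of circles \cite{CFS2020}. The new point is to destabilize the signed sum itself, allowing its terms to cancel, and to prove that the result is a complete and universal invariant.

Section 2 fixes the terminology. In Section 3 we define $\F_K$ and state the main theorems, which are proved in Section 4. Section 5 treats genus and crossing number, finite type invariants, and computability.

\section{Virtual knot theory and index type invariants}
Knots and surfaces are oriented. Unless stated otherwise, surfaces are compact and connected, and embeddings and homeomorphisms preserve orientation. We write $\widehat S$ for the closed surface obtained by capping the boundary circles of $S$ with discs.

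A \emph{diagram} on $S$ is a generic immersion $D\colon\R/\Z\to\inte S$ with over and under information at the crossings. Giving this information is the same as giving a sign $w(c)=\pm1$ to each crossing $c$. We write $D^c$ for the diagram with $c$ switched. Every Gauss diagram comes from a diagram $D$ on a closed surface, and it determines the regular neighbourhood $N(D)$. A \emph{virtual knot} is a class of diagrams on closed surfaces under the Reidemeister moves $\Omega_1,\Omega_2,\Omega_3$ and the replacement of a diagram by another with the same Gauss diagram \cite{CKS2002,Kau1999}. The least genus of the surface is the \emph{supporting genus} $g(K)$, and the least number of crossings is $c_r(K)$.

A bigon face can be removed by $\Omega_2$ exactly when its corners have opposite signs. A \emph{triangle move} pushes one side of a triangular face across the opposite corner and keeps the signs of the three crossings. It is an $\Omega_3$ if one of the three strands lies above the other two. Otherwise it is a \emph{$\Delta$-move} \cite{Mat1987,MN1989}. Switching one or two corners turns a $\Delta$-move into an $\Omega_3$. Virtual knots related by $\Delta$-moves are called \emph{$\Delta$-equivalent}.

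We recall the invariant of \cite{Che2017}. Let $r_i$ be the chords of the Gauss diagram which cross a chord $c$ from left to right, and $l_j$ those which cross it from right to left. Put $\Ind(c)=\sum w(r_i)-\sum w(l_j)$ and
\[
g_c(s)=\sum_i w(r_i)s^{\Ind(r_i)}-\sum_j w(l_j)s^{-\Ind(l_j)}\in\Z[s^{\pm1}]/(s^{|\Ind(c)|}-1).
\]
Then $F_K(t,s)=\sum_c w(c)(t^{g_c(s)}-1)$.

More generally, let $n\geq0$. A \emph{weight of order $n$} assigns an element $\iota(D;c_1,\dots,c_n)$ of a fixed abelian group to each Gauss diagram and each $n$-tuple of its chords, repetitions being allowed, so that the value is unchanged by
\begin{enumerate}
\item[(a)] switching a crossing which is not in the tuple;
\item[(b)] triangle moves.
\end{enumerate}
An \emph{index type invariant} of order $n$ is a virtual knot invariant of the form
\begin{equation}\label{index}
\sum_{c_1,\dots,c_n}w(c_1)\cdots w(c_n)\,\iota(D;c_1,\dots,c_n).
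\end{equation}
For $n\leq2$ it is enough to require (b) for $\Omega_3$, because some corner of the triangle is not in the tuple and may be switched. The function $F_K(t,s)$ and the gluing invariant have order one. The first and second intersection polynomials have order two. Some condition like (a) is needed if the strongest such invariant is to be of interest, since otherwise the weight could record the knot type of $D$. The condition excludes indices defined by colourings, such as the biquandle indices of \cite{Che2021}.

Finite type invariants are understood in Kauffman's sense \cite{Kau1999}, with values in any abelian group. Thus $v$ has degree at most $n$ if the alternating sum of $v$ over all ways of switching $n+1$ chosen crossings is zero.

\begin{lemma}\label{easy}
An index type invariant of order $n$ has degree at most $n$ and is preserved by $\Delta$-moves. Every finite type invariant of degree at most one is preserved by $\Delta$-moves.
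\end{lemma}
\begin{proof}
Each tuple in \eqref{index} omits one of any $n+1$ chosen crossings, so by (a) its terms in the alternating sum cancel in pairs. By (b), a $\Delta$-move preserves each term of \eqref{index}.

If $v$ has degree at most one and $a,b$ are two corners of the triangle of a $\Delta$-move, then $v(D)=v(D^a)+v(D^b)-v(D^{a,b})$. On each of the three diagrams on the right the move is an $\Omega_3$.
\end{proof}

\section{The definition of $\F_K$}
Let $D$ be a diagram on $S$, and let $\pi=\pi_1(S)$ act on the universal cover $\widetilde S$. Choose a lift $\widetilde D\colon\R\to\widetilde S$, and define $\kappa\in\pi$ by $\widetilde D(t+1)=\kappa\widetilde D(t)$. For a crossing $c$, choose parameters $o,u\in\R$ of its over and under points with $o<u<o+1$, and define $h_c\in\pi$ by
\[
\widetilde D(u)=h_c\widetilde D(o).
\]
Replacing $(o,u)$ by $(o+1,u+1)$ conjugates $h_c$ by $\kappa$. We therefore call an orbit $[h]=\{\kappa^jh\kappa^{-j}:j\in\Z\}$ a \emph{type}, and $[h_c]$ the type of $c$. Up to conventions this is the homotopy type of \cite{Nik2021}. The types $[1]$ and $[\kappa]$ are called \emph{trivial}, and they are set equal to zero in all sums. Put
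\[
\Phi_D=\sum_c w(c)[h_c].
\]
Switching $c$ replaces $(o,u)$ by $(u,o+1)$, and so replaces $h=h_c$ by $h^*=\kappa h^{-1}$. The map $[h]\mapsto[h^*]$ is an involution which exchanges the trivial types. We call $[h^*]$ the \emph{dual} of $[h]$. We have
\begin{equation}\label{switch}
\Phi_{D^c}=\Phi_D-w(c)\big([h_c]+[h_c^*]\big).
\end{equation}

A \emph{decorated loop} on $S$ is a pair $X=(\kappa,\Phi)$, considered up to simultaneous conjugation, where $\kappa\in\pi$ and $\Phi=\sum\Phi(\tau)\tau$ is a finite sum of nontrivial types. The coefficients are integers, except in one argument where they lie in $\Z^n$. A change of lift conjugates everything, so a diagram has a well defined decorated loop $X(D)=(\kappa,\Phi_D)$. The only decorated loop on the sphere is $(1,0)$, which we call trivial.

An embedding $i\colon S\to S'$ sends a decorated loop $Y$ on $S$ to one on $S'$, denoted $i_*Y$. It is obtained by applying the induced homomorphism, collecting terms, and discarding the types which have become trivial. For the embedding $S\to\widehat S$ we write $\widehat Y$.

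Now let $X=(\kappa,\Phi)$ lie on a closed surface $\Sigma$. Let $H(X)\subset\pi$ be the subgroup generated by $\kappa$ and the elements of the types in the support of $\Phi$. A subsurface $i\colon S\to\Sigma$ \emph{carries} $X$ if $X=i_*Y$ for some $Y$. Equivalently, a conjugate of $H(X)$ lies in the image of $\pi_1(S)$. If $S$ has smaller genus than $\Sigma$, we call $(\widehat S,\widehat Y)$ a \emph{reduction} of $(\Sigma,X)$. If there is no reduction, we say that $X$ \emph{fills} $\Sigma$. For example, $X$ fills if $H(X)$ spans $H_1(\Sigma;\mathbb Q)$, because the intersection form of a subsurface of genus $g$ has rank $2g$.

Given a virtual knot $K$, take any diagram $D$ of it on any closed surface, and reduce $X(D)$ until it fills. Terms may merge, cancel or disappear at each step. Define
\[
\F_K=(\Sigma,\kappa,\Phi)
\]
to be the resulting surface with its decorated loop, up to homeomorphism.

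\begin{theorem}\label{invariance}
$\F_K$ is independent of all choices, and so is a virtual knot invariant.
\end{theorem}

\begin{theorem}\label{complete}
For virtual knots $K$ and $K'$ the following are equivalent:
\begin{enumerate}
\item $\F_K=\F_{K'}$;
\item $K$ and $K'$ are $\Delta$-equivalent;
\item every index type invariant, of every order, agrees on $K$ and $K'$.
\end{enumerate}
\end{theorem}

For $\kappa\in\pi_1(\Sigma)$, let $L_\kappa$ be the group generated by the sums $[h]+[h^*]$, and fix a diagram $D_\kappa$ on $\Sigma$ with a lift whose associated element is $\kappa$.

\begin{theorem}\label{range}
A triple $(\Sigma,\kappa,\Phi)$ equals $\F_K$ for some virtual knot $K$ if and only if $(\kappa,\Phi)$ fills $\Sigma$ and $\Phi-\Phi_{D_\kappa}\in L_\kappa$.
\end{theorem}

When $\kappa=1$, the last condition just says that $\Phi([h])=\Phi([h^{-1}])$ for all $h$.

By Theorem \ref{complete} and Lemma \ref{easy}, $\F_K$ determines all finite type invariants of degree at most one. These include $F_K(t,s)$ \cite[Proposition 5.5]{Che2017} and the gluing invariant. It also determines the first and second intersection polynomials, and the underlying flat knot. In particular it detects the Kishino knot, on which $F_K(t,s)$ vanishes \cite[Section 5]{Che2017}.

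Our first example is the virtual trefoil, with Gauss word $O_1O_2U_1U_2$ and two positive crossings, drawn on the torus. Number its edges $e_1,\dots,e_4$, starting from $O_1$. The edges $e_2$ and $e_4$ are the two parallel sides of a bigon. Hence $a=e_1+e_2$ and $b=e_2+e_3$ form a basis of the homology, and $\kappa=a+b$. So $\F_K=(T^2,a+b,[a]+[b])$.

The second example is a family which will be used again in Section 5. Let $\omega$ be a word in $x^{\pm1},y^{\pm1}$. Choose three disjoint arcs in cyclic order on the boundary of a disc. Attach one untwisted band for each letter of $\omega$, as follows. The bands start on the first arc, in the order of the letters. The bands of the letters $x^{\pm1}$ end on the second arc, in the reverse order. The bands of the letters $y^{\pm1}$ end on the third arc, again in the reverse order. Cap off the boundary to obtain a closed surface $\Sigma$.

Start with the boundary circle of the disc. Push a finger of it from the first arc along each band, until the tip overlaps the disc in a small bigon. Give both corners of this bigon the exponent of the letter as their sign. Call the resulting diagram $D(\omega)$ and its virtual knot $K(\omega)$. Its chords come in parallel pairs with equal signs and opposite directions, so every crossing has index zero. We have $\kappa=1$. A letter with exponent $\varepsilon$ contributes $\varepsilon([a]+[a^{-1}])$ to $\Phi$, where $a$ is the loop through its band.

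Suppose that
\begin{equation}\label{word}
\omega=x^{p_1}y^{q_1}\cdots x^{p_r}y^{q_r},\qquad r\geq1,\quad p_i,q_i\neq0.
\end{equation}
The bands of one syllable are parallel and give the same element of $\pi_1(\Sigma)$. Call it $a_i$ for $x^{p_i}$ and $b_i$ for $y^{q_i}$. Two bands are interlaced exactly when the earlier letter is $x^{\pm1}$ and the later one is $y^{\pm1}$. Thus $a_i\cdot a_j=b_i\cdot b_j=0$, while $a_i\cdot b_j$ is $\pm1$ for $i\leq j$ and $0$ for $i>j$. This matrix is nonsingular and the $a_i,b_i$ generate $\pi_1(\Sigma)$, so they form a basis of $H_1(\Sigma)$. Therefore $\Sigma$ has genus $r$, no terms cancel, the decorated loop fills, and
\begin{equation}\label{family}
\F_{K(\omega)}=\Big(\Sigma,\ 1,\ \sum_{i=1}^r p_i([a_i]+[a_i^{-1}])+q_i([b_i]+[b_i^{-1}])\Big).
\end{equation}
By contrast, $D(xyy^{-1})$ lies on a torus and has $\Phi=[a]+[a^{-1}]\neq0$. This is carried by an annulus, so it reduces to the trivial decorated loop.

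\section{The proofs of Theorems \ref{invariance}, \ref{complete} and \ref{range}}
We begin with the uniqueness of the reduced form. Coefficients in any abelian group are allowed here.

\begin{lemma}\label{unique}
Let $X$ be a decorated loop on a closed surface $\Sigma$. All maximal sequences of reductions of $X$ end at the same filling decorated loop $R(X)$, up to homeomorphism. Moreover, if $X=i_*Y$ for an embedding $i\colon S\to\Sigma$, then $R(X)=R(\widehat Y)$.
\end{lemma}
\begin{proof}
The second assertion for $\Sigma$ follows from the first. Indeed, either $\widehat Y$ is a reduction of $X$, or $S$ has the same genus as $\Sigma$, in which case its complement consists of discs and $\widehat Y=X$.

We prove the first assertion by induction on the genus. In genus zero there are no reductions, and in genus one they all lie on the sphere. Let the genus be at least two, and let $(S_1,Y_1)$ and $(S_2,Y_2)$ give two reductions of $X$. We must show that $R(\widehat Y_1)=R(\widehat Y_2)$.

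Suppose that a boundary circle of $S_k$ bounds a disc in $\Sigma$. This disc either lies outside $S_k$ or contains it. Replacing $S_k$ by its union with the disc changes neither its genus nor $\widehat Y_k$. So we may assume that each $S_k$ is $\pi_1$-injective. Fix a representative $(\kappa,\Phi)$ of $X$ and put $H=H(X)$. There are conjugates $P_k$ of $\pi_1(S_k)$ which contain $H$ and for which $Y_k$ is $(\kappa,\Phi)$, read in $P_k$. If $H=1$, each $Y_k$ is carried by a disc, and $R(\widehat Y_k)$ is trivial by induction. Assume that $H\neq1$.

Give $\Sigma$ a hyperbolic metric. Let $C,C_1,C_2\subset\mathbb H^2$ be the convex hulls of the limit sets of $H,P_1,P_2$, so that $C\subset C_1\cap C_2$. If $S_k$ is an annulus, then $C_k$ is a line which covers a simple closed geodesic. Otherwise, straightening $\partial S_k$ shows that $C_k$ is the closure of a lift of a complementary region of a family of disjoint simple closed geodesics. In that case $C_k/P_k$ is identified with $S_k$, and
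\begin{equation}\label{precise}
g(\inte C_k)\cap\inte C_k=\emptyset\quad\text{for }g\notin P_k.
\end{equation}

Suppose first that $C$ is a line which covers a simple closed geodesic of $\Sigma$. Then either $S_k$ is an annulus, or $C$ covers a simple closed geodesic of $C_k/P_k$. In both cases an annulus in $S_k$ carries $Y_k$. By induction $R(\widehat Y_k)$ is trivial for $k=1,2$.

In the remaining case, neither $S_k$ is an annulus and $C$ is not a boundary line of either $C_k$. Hence $U=\inte C_1\cap\inte C_2$ is a nonempty convex open set. It is invariant under $P=P_1\cap P_2$, so $U/P$ is a connected noncompact surface with fundamental group $P\supset H$. The map $U/P\to C_1/P_1$ is an embedding: if $z$ and $gz$ lie in $U$ with $g\in P_1$, then $g\in P_2$ by \eqref{precise}. The same holds for $U/P\to C_2/P_2$.

Choose a compact connected subsurface $S_0\subset U/P$ which contains based loops representing $\kappa$ and one element of each type in the support of $\Phi$. These loops define a decorated loop $Y_0$ on $S_0$, which the two embeddings send to $Y_1$ and $Y_2$. By induction, $R(\widehat Y_1)=R(\widehat Y_0)=R(\widehat Y_2)$.
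\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
A crossing which survives a Reidemeister move or a triangle move keeps its sign and its type. The crossing of an $\Omega_1$ has trivial type. The two crossings of an $\Omega_2$ have the same type and opposite signs. So none of these moves changes $X(D)$. Also, $X(D)$ is the image of the decorated loop of $D$ on $N(D)$. By Lemma \ref{unique}, $R(X(D))$ therefore depends only on the Gauss diagram.
\end{proof}

Next we work on a fixed closed surface $\Sigma$, with a fixed $\kappa\in\pi_1(\Sigma)$. Let $\mathcal D_\kappa$ be the set of diagrams equipped with a lift satisfying $\widetilde D(t+1)=\kappa\widetilde D(t)$. Write $D\sim E$ if $D$ and $E$ are related by isotopies, reparametrizations, Reidemeister moves and $\Delta$-moves on $\Sigma$, the lift being carried along. A \emph{flat move} is a Reidemeister move of the underlying curve, with signs ignored.

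\begin{lemma}\label{signs}
Suppose that a sequence of flat moves starts at the curve underlying $D$ and removes no crossing of $D$. Then the new crossings can be given signs, depending only on the sequence, so that every move becomes a Reidemeister move or a $\Delta$-move.
\end{lemma}
\begin{proof}
Follow each new crossing from its creation until its removal or the end of the sequence, and regard it as a vertex of a graph. Join two vertices by an edge if they are created together, and by an edge of a second kind if they are removed together. Each vertex meets at most one edge of each kind, so every cycle has even length. Hence we can choose signs so that adjacent vertices have opposite signs. Every second move is then an $\Omega_2$. First moves and triangle moves impose no condition.
\end{proof}

Let $\alpha$ be a generic path between two points of $D$. Push a short piece of $D$ along $\alpha$, above everything it meets, until it passes over the strand at the end of $\alpha$. We call this sequence of $\Omega_2$ moves a \emph{finger}. Its last move creates two \emph{tip crossings}, which have the same type and opposite signs. By choosing the homotopy class of $\alpha$ we can prescribe this type. We can do so while avoiding the disc in which a given move takes place, since the complement of the disc meets $D$ and its fundamental group maps onto $\pi_1(\Sigma)$.

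The next proof pulls crossings along the diagram, as in \cite{Nik2021}.

\begin{lemma}\label{pair}
If two crossings $c,c'$ of $D$ have opposite signs, and their types are equal or dual, then $D^{c,c'}\sim D$.
\end{lemma}
\begin{proof}
Suppose first that the types are equal. It is enough to find flat moves which remove no crossing of $D$ and make $c,c'$ the corners of a bigon face. Indeed, Lemma \ref{signs} then gives $D\sim E$ and $D^{c,c'}\sim E^{c,c'}$, and the bigon can be removed from both $E$ and $E^{c,c'}$ with the same result.

Choose parameters $(o,u)$ for $c$ and $(o',u')$ for $c'$ which give the same element $h$. Let $J\subset(o,o+1)$ be an interval from $u$ to a generic point $u_1$. Push a short piece of the over strand at $c$ along $D|_J$, as a thin loop whose tip carries the crossing $c$. This uses only triangle moves and second moves which create crossings. It replaces $(o,u)$ by $(o,u_1)$, and changes neither $h$ nor the parameters of $c'$. In the same way we can move $o$ within $(u-1,u)$.

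Any two points of the strip $\{o<u<o+1\}$ are joined by horizontal and vertical segments in the strip. So we may assume that $(o,u)$ is close to $(o',u')$ and that $u<u'$. Let $I$ be the interval from $o$ to $o'$ and let $J=[u,u']$. These intervals have disjoint images in $\R/\Z$. After moving $u$ once more towards $u'$, the interior of $J$ contains no crossing parameter.

Since $\widetilde D(u)=h\widetilde D(o)$ and $\widetilde D(u')=h\widetilde D(o')$, the paths $D|_I$ and $D|_J$ from $c$ to $c'$ are homotopic relative to their ends. Since the signs are opposite, $D|_J$ leaves $c$ and arrives at $c'$ on the same side of $D|_I$. So there is a generic homotopy of $D|_J$, fixed near its ends, to a close parallel copy of $D|_I$ on that side. All the existing crossings stay fixed during this homotopy. The two paths now bound a thin immersed strip with corners $c$ and $c'$. Slide $c$ along the strip towards $c'$. Each strand crossing the strip is passed by a triangle move, and at the end $c$ and $c'$ are the corners of a bigon face.

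Now suppose that $c$ has type $[h]$ and $c'$ has type $[h^*]$. Add a finger of type $[h]$, and let $d$ be its tip crossing of sign $-w(c)$. By the first case we may switch $c$ and $d$. Then $d$ has type $[h^*]$ and sign $-w(c')$, so we may switch $d$ and $c'$. This restores $d$. Retracting the finger gives $D^{c,c'}$.
\end{proof}

\begin{proposition}\label{fixed}
The map $D\mapsto\Phi_D$ induces a bijection from $\mathcal D_\kappa/{\sim}$ onto the coset $\Phi_{D_\kappa}+L_\kappa$.
\end{proposition}
\begin{proof}
The map is well defined by the proof of Theorem \ref{invariance}. Suppose that two crossings $c_1,c_2$ of a diagram $E$ have the same sign, and equal or dual types. Applying Lemma \ref{pair} to $E^{c_1}$ gives
\begin{equation}\label{same}
E^{c_1}\sim E^{c_2}.
\end{equation}

For $h\in\pi$ and $\varepsilon=\pm1$, let $T_h^\varepsilon D$ be obtained from $D$ by adding a finger of type $[h]$ and switching its tip crossing of sign $-\varepsilon$. Two thin fingers in general position can be added at once. If the tip crossings of one of them are left unswitched, it can be retracted by $\Omega_2$ moves, because each strand which crosses it passes above both its sides or below both. Hence \eqref{same} shows that the class of $T_h^\varepsilon D$ does not depend on the finger, and that $T_{h^*}^\varepsilon D\sim T_h^\varepsilon D$. Applied to a diagram with one finger, it also shows that
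\begin{equation}\label{T}
D^c\sim T_{h_c}^{-w(c)}D\quad\text{for every crossing }c.
\end{equation}

Since the finger can avoid any given move, $T_h^\varepsilon$ is well defined on $\mathcal D_\kappa/{\sim}$. Adding two fingers at once shows that these operators commute. Switching the tip crossing back and using \eqref{T} shows that $T_h^{-\varepsilon}$ is the inverse of $T_h^\varepsilon$. Applying \eqref{T} to a kink shows that $T_h^\varepsilon$ is the identity when $[h]$ is trivial.

Thus the free abelian group $G$ on the sets $\{[h],[h^*]\}$ of nontrivial types acts on $\mathcal D_\kappa/{\sim}$. Any two elements of $\mathcal D_\kappa$ are homotopic through curves with such lifts, because $\widetilde\Sigma$ is simply connected. A generic homotopy is realized by Reidemeister moves and switches, so by \eqref{T} the action is transitive. By \eqref{switch}, the operator $T_h^\varepsilon$ adds $\varepsilon([h]+[h^*])$ to $\Phi$. For distinct generators of $G$ the sums $[h]+[h^*]$ are nonzero and have disjoint supports, so they form a basis of $L_\kappa$. The proposition follows.
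\end{proof}

It remains to realize reductions by diagrams. For this we delete chords by lifting to a covering, an operation familiar from \cite{Man2013,Tur2004}.

\begin{lemma}\label{sub}
From any diagram $D$ of $K$ one can delete chords so as to obtain a $\Delta$-equivalent diagram $D'$, on some closed surface, whose decorated loop fills and equals $\F_K$.
\end{lemma}
\begin{proof}
Let $D$ lie on $\Sigma$, and suppose that $X(D)$ does not fill. As in the proof of Lemma \ref{unique}, it is carried by a $\pi_1$-injective subsurface $S$ of smaller genus. Choose the lift so that $P=\pi_1(S)$ contains $H(X(D))$. The covering $\widetilde\Sigma/P$ is $S$ with open collars attached, so we may identify it with $\inte S$, compatibly with fundamental groups.

Since $\kappa\in P$, the lift $\widetilde D$ descends to a closed curve $D_P$ in this covering. Its crossings are exactly the crossings $c$ of $D$ with $h_c\in P$, and we give them their original signs. Each type is contained in $P$ or disjoint from it, and $\Phi_D$ is supported on types contained in $P$. Hence $D_P$, regarded as a diagram on $S\subset\Sigma$, has the same decorated loop as $D$. By Proposition \ref{fixed} it is $\Delta$-equivalent to $D$. Regarded as a diagram on $\widehat S$, it realizes a reduction of $X(D)$. Now repeat.
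\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
By Lemma \ref{sub}, the values of $\F_K$ are exactly the filling decorated loops of diagrams. These are described by Proposition \ref{fixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Assume (1). By Lemma \ref{sub}, the knots $K$ and $K'$ are $\Delta$-equivalent to diagrams on the same surface with the same decorated loop. Proposition \ref{fixed} gives (2). Lemma \ref{easy} shows that (2) implies (3).

To deduce (1) from (3), we construct enough index type invariants. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. Given $\kappa$ and types $\tau_1,\dots,\tau_n$ on a closed surface, put
\[
\langle\tau_1,\dots,\tau_n\rangle=R\Big(\kappa,\sum_i e_i\tau_i\Big).
\]
Let $Z$ be a filling decorated loop whose coefficients lie in $\Z^n$ and add up to $e_1+\dots+e_n$. A tuple which contains a trivial type never gives $Z$. For $X=(\kappa,\Phi)$ define
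\[
v_Z(X)=\sum_{\langle\tau_1,\dots,\tau_n\rangle=Z}\Phi(\tau_1)\cdots\Phi(\tau_n).
\]
If $Y$ lies on $S$ and $i\colon S\to\Sigma$ is an embedding, expand $v_Z(i_*Y)$ and $v_Z(\widehat Y)$ as sums over tuples of types on $S$. By Lemma \ref{unique} the two sums agree term by term. Hence $v_Z(X(D))=v_Z(\F_K)$ is a virtual knot invariant.

This invariant has the form \eqref{index}, with weight $1$ if $\langle[h_{c_1}],\dots,[h_{c_n}]\rangle=Z$ and weight $0$ otherwise. The weight depends only on the Gauss diagram and the tuple, by Lemma \ref{unique}. It satisfies (a) and (b), since those operations preserve $\kappa$ and the types of the $c_i$.

Assume (3), and write $\F_K=(\Sigma,\kappa,\Phi)$ and $\F_{K'}=(\Sigma',\kappa',\Phi')$. We may suppose that the genus of $\Sigma'$ is at most that of $\Sigma$. Let $\tau_1,\dots,\tau_m$ be the distinct types in the support of $\Phi$. For $k\in\Z_{>0}^m$, let $Z_k$ be the class of the tuple in which $\tau_i$ is repeated $k_i$ times. The decorated loop of this tuple already fills $\Sigma$, since it has the same subgroup $H$ as $(\kappa,\Phi)$.

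Let $O'$ be the set of tuples $(\sigma_1,\dots,\sigma_m)$ in the support of $\Phi'$ for which some homeomorphism $\Sigma\to\Sigma'$ sends $(\kappa;\tau_1,\dots,\tau_m)$ to $(\kappa';\sigma_1,\dots,\sigma_m)$, up to conjugation. Define $O$ in the same way with $K$ in place of $K'$. A reduction lowers the genus, so only tuples which need no reduction contribute to $v_{Z_k}(\F_K)$ or $v_{Z_k}(\F_{K'})$. Hence
\[
\sum_{\sigma\in O}\prod_{i=1}^m\Phi(\sigma_i)^{k_i}=\sum_{\sigma\in O'}\prod_{i=1}^m\Phi'(\sigma_i)^{k_i}\qquad\text{for all }k\in\Z_{>0}^m.
\]

The functions $k\mapsto\prod b_i^{k_i}$, for $b\in(\Z\setminus\{0\})^m$, are linearly independent by Vandermonde's determinant. The function with $b_i=\Phi(\tau_i)$ occurs on the left with positive multiplicity, so it occurs on the right. Thus some homeomorphism $\Sigma\to\Sigma'$ sends $\kappa$ to $\kappa'$ and sends $\Phi$ to the sum of $m$ of the terms of $\Phi'$. This includes the case $m=0$, where we use the invariant of order zero.

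In particular the two genera are equal, so we may exchange $K$ and $K'$. This shows that $\Phi'$ has at most $m$ terms, and hence $\F_K=\F_{K'}$.
\end{proof}

\section{Some properties of $\F_K$}
We first relate $\F_K$ to the supporting genus and the real crossing number. Write $\|\Phi\|=\sum_\tau|\Phi(\tau)|$.

\begin{proposition}\label{bounds}
Let $\F_K=(\Sigma,\kappa,\Phi)$. Then $c_r(K)\geq\|\Phi\|$, and the genus of $\Sigma$ is the minimum of $g(K')$ over all $K'$ which are $\Delta$-equivalent to $K$. If $D$ has the fewest crossings among the diagrams of such knots, then $N(D)$ has this minimal genus.
\end{proposition}
\begin{proof}
The number $\|\Phi_D\|$ is at most the number of crossings of $D$. Reductions increase neither this norm nor the genus. This gives both lower bounds, and Lemma \ref{sub} shows that the bound for the genus is attained. If $D$ has the fewest crossings, then no chord is deleted in Lemma \ref{sub}. So $D$ can be drawn on $\Sigma$ with a filling decorated loop. The subsurface $N(D)$ carries this decorated loop, and therefore has the genus of $\Sigma$.
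\end{proof}

For example, if $\omega$ is as in \eqref{word}, then \eqref{family} gives
\[
g(K(\omega))=r,\qquad c_r(K(\omega))=2\sum_i(|p_i|+|q_i|).
\]
For these knots $F_K(t,s)=0$ by \cite[Proposition 5.1]{Che2017}, so that invariant gives no bound.

Next we compare $\F_K$ with finite type invariants. The use of commutators follows Stanford \cite{Sta1996}.

\begin{theorem}\label{strict}
For every $n\geq1$ there are infinitely many virtual knots $K$, with distinct nontrivial values of $\F_K$, such that
\begin{enumerate}
\item $K$ has a diagram in which every crossing has index zero;
\item every finite type invariant of degree at most $n$ takes the same value on $K$ as on the unknot.
\end{enumerate}
\end{theorem}
\begin{proof}
Two adjacent inverse letters of $\omega$ give four consecutive parallel chords of $D(\omega)$. The middle two have the same direction and opposite signs, and so do the outer two. They can therefore be removed by two $\Omega_2$ moves. So $K(\omega)$ depends only on the element $\omega$ of the free group $\Gamma=\langle x,y\rangle$, and $K(1)$ is the unknot.

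Let $v$ have degree at most $n$, and extend $\omega\mapsto v(K(\omega))$ linearly to $\Z[\Gamma]$. Switching one of the two crossings of a letter allows both to be removed, and so deletes that letter. Hence the extension vanishes on every product
\[
\omega_0(z_1-1)\omega_1\cdots(z_{n+1}-1)\omega_{n+1},\qquad z_i\in\{x,y\},\quad \omega_i\in\Gamma.
\]
These products span $\mathcal I^{n+1}$, where $\mathcal I$ is the augmentation ideal. If $\omega$ lies in the $(n+1)$st term $\Gamma_{n+1}$ of the lower central series, then $\omega-1\in\mathcal I^{n+1}$, and so $v(K(\omega))=v(K(1))$.

Take a nontrivial element of $\Gamma_{n+1}$. It is not conjugate to a power of $x$ or $y$, so it has a conjugate $\omega\in\Gamma_{n+1}$ of the form \eqref{word}. The knots $K(\omega^j)$, $j\geq1$, satisfy (1) and (2). By \eqref{family} their invariants lie on surfaces of genus $jr$.
\end{proof}

For $n=1$ there is an example with four crossings. The knots $K(x)$ and $K(y)$ are trivial and $xy-x-y+1\in\mathcal I^2$, so no invariant of degree at most one detects $K(xy)$. On the other hand, $\F_{K(xy)}$ has genus one.

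For classical knots, the Goussarov--Habiro theorem \cite{Hab2000} says that the invariants of degree at most $n$ characterize $C_{n+1}$-equivalence, and $C_2$-equivalence is $\Delta$-equivalence. Theorem \ref{strict} shows that for virtual knots no bounded degree suffices even to characterize $\Delta$-equivalence. By Theorem \ref{complete} and Lemma \ref{easy}, the $\Delta$-invariant finite type invariants of all degrees together do suffice.

Theorem \ref{complete} also answers the question about crossings of index zero: some index type invariant distinguishes $K$ from the unknot exactly when $K$ cannot be unknotted by $\Delta$-moves. One might hope that this covers all non-classical knots, but it does not.

\begin{proposition}
For every $r\geq1$ there is a virtual knot of supporting genus $r$ on which every index type invariant takes the same value as on the unknot.
\end{proposition}
\begin{proof}
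Let $W$ be a Whitehead double of $K((xy)^r)$, drawn along the diagram $D((xy)^r)$. By a theorem of Silver and Williams \cite{SW2013}, a satellite has the same supporting genus as its companion. So $g(W)=r$.

The diagram of $W$ is null-homotopic. Switching a crossing $c$ of its clasp gives a knot which bounds a disc in the thickened surface, and hence has $\Phi=0$. Each of the two loops at $c$ runs once along the companion, which is null-homotopic, so $c$ has trivial type. By \eqref{switch}, the diagram of $W$ also has $\Phi=0$. Thus $\F_W$ is trivial, and Theorem \ref{complete} applies.
\end{proof}

Finally we show that $\F_K$ is effective. In a hyperbolic group one can extract roots and decide whether two finite tuples are conjugate. We also use the following theorem of Dahmani and Guirardel \cite[Theorem 4]{DG2011}. Given two finite lists of finite tuples in a hyperbolic group, one can decide whether some automorphism sends each tuple of the first list to a conjugate of the corresponding tuple of the second. One can also compute generators for the group of automorphisms which send each tuple of a list to a conjugate of itself.

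\begin{proposition}
There is an algorithm which computes $\F_K$ from a Gauss diagram and decides whether $\F_K=\F_{K'}$. Hence $\Delta$-equivalence of virtual knots is decidable.
\end{proposition}
\begin{proof}
On the torus, types are elements of $\Z^2$, and $X$ fills exactly when $H(X)$ has rank two. A matrix in $SL_2(\Z)$ is determined by the images of two independent vectors, so comparing two filling decorated loops is a finite check. From now on let the genus be at least two.

First we compare types and decorated loops on a given surface. If $\kappa=1$, these are instances of the word problem and of the conjugacy problem for tuples. Otherwise write $\kappa=\rho^k$ with $k\geq1$, where $\rho$ generates the centralizer of $\kappa$. If $h$ commutes with $\kappa$, then $[h]=\{h\}$. If not, there is at most one $j$ with $\rho^jh\rho^{-j}=h'$, and it is found by solving the conjugacy problem for $(\kappa,h)$ and $(\kappa,h')$. Then $[h]=[h']$ exactly when $j$ exists and $k\mid j$. To compare two decorated loops, conjugate so that they have the same $\kappa$, and then try conjugation by $\rho^j$ for $0\leq j<k$.

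Next we decide whether $X$ fills. Let $x_1,\dots,x_m$ generate $H(X)$. If $X$ does not fill, some essential simple closed curve misses representatives of all the $x_i$ and $x_ix_j$. Conversely, given such a curve, each of these elements fixes a vertex of the tree dual to its lifts. By Serre's lemma \cite[I.6.5]{Ser1980}, the whole group $H(X)$ then fixes a vertex. So $X$ is carried by a complementary component of the curve, which has smaller genus.

Thus $X$ fills exactly when the closed geodesics of the nontrivial elements among the $x_i$ and $x_ix_j$ cut $\Sigma$ into discs. This can be checked by exact arithmetic in the hyperbolic metric of a regular polygon, whose holonomy has algebraic entries. If $X$ does not fill, we find a reduction by enumeration. This computes $\F_K$.

It remains to compare $X=(\kappa,\sum a_i[h_i])$ and $X'=(\kappa',\sum a_i[h_i'])$ up to homeomorphism. We try each ordering of the terms for which the coefficients match. By the Dehn--Nielsen--Baer theorem, we need an orientation preserving automorphism of $\pi_1(\Sigma)$ sending $X$ to $X'$ term by term. Orientation can be read from the action on the intersection form. We may assume that $\kappa,\kappa'$ are both trivial or both nontrivial.

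Apply the Dahmani--Guirardel theorem to the list $(\kappa),(\kappa,h_1),(\kappa,h_2),\dots$ if $\kappa\neq1$, and to the single tuple $(h_1,h_2,\dots)$ if $\kappa=1$, together with the corresponding list for $X'$. Any automorphism of the kind we need is a solution. If solutions exist, we find one, $f$, by enumeration. The solutions then form a coset $Gf$, where generators of $G$ are known.

If $\kappa=1$, every solution sends $X$ to $X'$. Otherwise write $\kappa'=\rho^k$ as above. Every solution then sends $X$ to one of the finitely many decorated loops
\[
\Big(\kappa',\sum_i a_i[\rho^{j_i}h_i'\rho^{-j_i}]\Big),\qquad 0\leq j_i<k.
\]
So the pair consisting of $f_*X$ and the orientation sign of $f$ has a finite $G$-orbit. We list this orbit using the generators, and check whether it contains $(X',+)$.
\end{proof}

We have not bounded the running time of this algorithm, whereas $F_K(t,s)$ is computable in polynomial time. Whether $\Delta$-equivalence can be decided in polynomial time is left open. So is the problem of finding complete invariants of virtual knots up to $C_n$-moves for $n\geq3$.

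\end{document}
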